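\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\title{Coming down from infinity in particle systems with coordination:\\ Routes, speeds and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a particle system with coordination on a finite set of sites to come down from infinity, when an arbitrary subset of the sites starts with infinitely many particles. We assume power-law behaviour at zero, which covers all systems built from Beta measures and atoms at zero. The condition consists of finitely many piecewise linear inequalities indexed by walks between the sites. It includes the critical parameters and yields the exact upper exponent of the number of particles at each site. As applications, we disprove a link-by-link criterion stated by Sreedhar, and we show that the answer can depend on a walk which visits the same site twice.
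\end{abstract}

\section{Introduction}

In this paper we determine which of the particle systems with coordination of Gonz\'alez Casanova, Kurt and T\'obi\'as \cite{GKT} come down from infinity, under a power-law assumption on their measures. In these systems, particles on a finite set of sites coalesce, migrate, reproduce and die in groups. If some sites have too little coalescence to come down on their own, one has to decide whether infinitely many particles reach them before coalescence elsewhere has done its work. Finding a criterion in terms of the driving measures is the problem posed by Sreedhar \cite{Sre}.

The main tool is a description of the set of times at which a site is unusually crowded. A large migration event creates a burst at the receiving site. While it lasts, this burst can create further bursts at other sites, and these may overlap. We record how many intervals of each length are needed to cover the resulting sets of times. On a logarithmic scale, these covering numbers obey a deterministic recursion along any walk between the sites. Our main result, Theorem \ref{thm:main}, says that this recursion decides exactly which sites receive infinitely many particles. It also gives the exponent $\limsup_{t\downarrow0}\log Z_t^v/\log(1/t)$ of the number $Z^v_t$ of particles at each such site. By duality, we learn which faces of the cube are charged by the associated frequency process.

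\medskip

We now review the earlier work. For the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}, the criterion for coming down from infinity is due to Schweinsberg \cite{Sch}. Bertoin and Le Gall \cite{BLG} identified it with the extinction criterion for a continuous state branching process, and Berestycki, Berestycki and Limic \cite{BBL} found the speed. Limic and Sturm \cite{LS} treated spatial $\Lambda$-coalescents on finite graphs, and Angel, Berestycki and Limic \cite{ABL} showed that they stay infinite on infinite graphs. Johnston, Kyprianou and Rogers \cite{JKR} obtained the criterion for multitype $\Lambda$-coalescents started with infinitely many blocks of every type. None of these models has coordinated migration.

\medskip

Coordination matters when only some sites start with infinitely many particles. The seed bank coalescent of Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer \cite{BGKW16} stays infinite even if all lineages are initially active. The same authors showed in \cite{BGKW20} that simultaneous switching can reverse this conclusion, and they found the exact condition for one Kingman site and one dormant site. In \cite{GKT}, a criterion was given for the nested coalescent, in terms of its dual.

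\medskip

The work closest to ours is \cite{Sre}. There the two-site result is extended to coalescents of Beta type. A migration or reproduction measure is called \emph{strong} if it sends infinitely many particles out of an isolated site started from infinity. Theorem 3 of \cite{Sre} shows that the system stays infinite if a path of strong measures leads from an initially infinite site to a site whose coalescent does not come down. Theorem 4 of the arXiv version of \cite{Sre} states the converse for systems without reproduction. That converse is false, already for three sites (Example \ref{ex:three}). The reason is that a site which is fed by a slower coalescent can hold far more particles than it would if it were started from infinity and left alone. Example \ref{ex:storage} shows that the correct answer cannot be obtained from self-avoiding paths either.

\medskip

We use the graphical construction of \cite{Sre} and the duality of \cite{GKT}. The observation that a site which receives infinitely many particles can serve as a new source goes back to \cite{ABL,Sre}. Counting occupied dyadic intervals over several scales is a standard method for random fractals, see for instance \cite{KPX}. Our result allows any finite graph, reproduction and death, and both independent and coordinated migration. It does not cover measures without power-law behaviour, for which the problem remains open apart from Remark \ref{rem:rv}.

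\section{Processes with coordination}

This section introduces the particle system, its dual frequency process, and the class of measures that we consider.

\subsection{The particle system}

Let $V$ be a finite set. For $v,u\in V$, let $\Lambda_v$, $D_v$, $M_{vu}$ and $R_{vu}$ be finite measures on $[0,1]$, with $M_{vv}=0$. As in \cite{Sre}, we assume that none of them has an atom at $1$. Let $P_y$ be the law of the random subset of $\N$ that contains each integer independently with probability $y$.

To each measure we attach an independent Poisson point process of \emph{events} $(s,\xi)$, with $s>0$ and $\xi\subset\N$. For $\mu\in\{D_v,M_{vu},R_{vu}\}$ and for $\Lambda_v$, the intensities per unit time are, respectively,
\[
\mu(\{0\})\sum_{i}\delta_{\{i\}}+\int_{(0,1)}P_y\,\frac{\mu(dy)}{y}
\qquad\text{and}\qquad
\Lambda_v(\{0\})\sum_{i<j}\delta_{\{i,j\}}+\int_{(0,1)}P_y\,\frac{\Lambda_v(dy)}{y^2}.
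\]
We keep $y$ as a mark and call it the \emph{size} of the event. Events coming from an atom at $0$ have size $0$. For real $h\ge0$ we write $K_h=K_h(\xi)=\#(\xi\cap[1,h])$.

\begin{definition}[Particle system with coordination]
Suppose that site $v$ holds $n$ particles just before an event. An event of $\Lambda_v$ removes $(K_n-1)^+$ of them, and an event of $D_v$ removes $K_n$ of them. An event of $M_{vu}$ moves $K_n$ of them to $u$, and an event of $R_{vu}$ creates $K_n$ new particles at $u$. In the last two cases we say that $K_n$ particles are \emph{sent} from $v$ to $u$.
\end{definition}

For a finite initial state, this defines the non-explosive Markov chain of \cite{GKT}. The numbers of particles that an event removes, sends and leaves behind are all non-decreasing in $n$. Hence the construction is monotone in the initial state.

Fix $z\in(\N_0\cup\{\infty\})^V$ and put $I=\{v:z_v=\infty\}$. Let $Z^N$ be the system started from $(z_v\wedge N)_{v\in V}$. The system started from $z$ is the increasing limit $Z_t=(Z^v_t)_{v\in V}=\lim_NZ^N_t$. We write $|Z_t|$ for the total number of particles. The system \emph{comes down from infinity} if almost surely $|Z_t|<\infty$ for all $t>0$. It \emph{stays infinite} if almost surely $|Z_t|=\infty$ for all $t>0$.

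\subsection{The frequency process and duality}

In \cite{GKT}, a jump diffusion $X$ on $[0,1]^V$ is associated with the same measures. Each coordinate undergoes $\Lambda_v$-Wright--Fisher resampling, and an event of $M_{vu}$ of size $y$ replaces $X^v$ by $X^v+y(X^u-X^v)$. The measures $D_v$ and $R_{vu}$ act as mutation and selection. We only need the moment duality proved there: for $x\in[0,1]^V$, $z\in\N_0^V$ and $t\geq0$,
\begin{equation}\label{eq:dual}
\E_x\Big[\prod_{v}(X^v_t)^{z_v}\Big]=\E_z\Big[\prod_vx_v^{Z^v_t}\Big].
\end{equation}

\subsection{Regular systems}

When $v$ holds $n$ particles, coalescence decreases their number at mean rate
\[
\gamma_v(n)=\int_{[0,1]}\big(ny-1+(1-y)^n\big)\frac{\Lambda_v(dy)}{y^2},
\]
where $(ny-1+(1-y)^n)/y^2$ is read as $\binom n2$ at $y=0$. Schweinsberg's condition for the $\Lambda_v$-coalescent to come down from infinity is $\sum_{n\ge2}1/\gamma_v(n)<\infty$. We further set
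\[
T_{vu}=M_{vu}+R_{vu},\qquad \Pi_{vu}(y)=\int_{[y,1)}\frac{T_{vu}(dx)}{x}.
\]
The symbol $\asymp$ means that a ratio is bounded away from $0$ and $\infty$.

\begin{definition}[Regular system, links]
The system is \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item Each site $v$ is either \emph{active}, meaning that $\gamma_v(n)\asymp n^{1+\theta_v}$ as $n\to\infty$ for some $\theta_v\in(0,1]$, or \emph{passive}, meaning that $\sum_{n\geq 2}1/\gamma_v(n)=\infty$. For passive sites we put $\theta_v=0$.
\item Let $v$ be active and $u\in V$. As $y\downarrow0$, either $\Pi_{vu}(y)\asymp y^{-\beta_{vu}}$ for some $\beta_{vu}\in(0,1)$, or $\Pi_{vu}(y)=O(y^{-\beta})$ for every $\beta>0$.
\end{enumerate}
In the first case of condition 2, there is a \emph{coordinated link} from $v$ to $u$ with exponent $\beta_{vu}$. Its events are those of $M_{vu}$ and $R_{vu}$ with positive size. If $v$ is active and $T_{vu}(\{0\})>0$, there is an \emph{independent link} from $v$ to $u$ with exponent $1$. Its events are those of $M_{vu}$ and $R_{vu}$ with size $0$.
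\end{definition}

Both kinds of link may be present, and $u=v$ is allowed. Nothing is assumed about the measures $D_v$, nor about the measures $M_{vu}$ and $R_{vu}$ at passive sites $v$.

\begin{example}[Beta measures]
A site with $\Lambda_v(\{0\})>0$ is active with $\theta_v=1$. A site with $\Lambda_v=\mathrm{Beta}(2-\alpha,\alpha)$ is active with $\theta_v=\alpha-1$ if $1<\alpha<2$, and passive if $\alpha\le1$. A dormant site, with $\Lambda_v=0$, is passive. The measure $T_{vu}=\mathrm{Beta}(p,q)$ gives a coordinated link with exponent $1-p$ if $p<1$, and no link if $p\ge1$. Every system whose measures are finite positive combinations of Beta measures and $\delta_0$ is regular.
\end{example}

\section{A criterion for coming down from infinity}

From now on the system is regular. We first define the deterministic objects in which the criterion is expressed.

\begin{definition}[Routes]\label{def:route}
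A \emph{route} of length $k\ge0$ consists of sites $v_0,\dots,v_k$ with $v_0$ active, links $e_i$ from $v_i$ to $v_{i+1}$ with exponents $\beta_i$, and \emph{levels}
\[
1/\theta_{v_0}=a_0\ge a_1\ge\dots\ge a_k\ge0 .
\]
Sites and links may be repeated. Put $\ell_i=\max\{1,\theta_{v_i}a_i\}$. Starting from $f_0(\sigma)=\sigma-1$, define numbers $m_i,\nu_i$ and functions $f_i$ on $[1,\infty)$, called \emph{profiles}, by
\begin{equation}\label{eq:rec}
\begin{gathered}
m_i=f_i(\ell_i)-\ell_i,\qquad \nu_i=m_i+\beta_i(a_i-a_{i+1}),\\
f_{i+1}(\sigma)=\min\{f_i(\sigma\wedge\ell_{i+1}),\,\nu_i^+\}+(\sigma-\ell_{i+1})^+ .
\end{gathered}
\end{equation}
Put $q_i=0$ if $e_i$ is coordinated, and $q_i=f_i(\ell_{i+1})$ if $e_i$ is independent. The route is \emph{admissible} if $\nu_i\ge q_i$ for all $i<k$.
\end{definition}

These quantities have the following meaning. Among the times of order $t$, consider those at which the route has brought about $t^{-a_i}$ particles to $v_i$. This set of times is covered by about $t^{-f_i(\sigma)}$ intervals of length $t^\sigma$, and its Lebesgue measure is about $t^{-m_i}$. During these times, $e_i$ delivers about $t^{-\nu_i}$ batches of $t^{-a_{i+1}}$ particles. Each batch keeps $v_{i+1}$ at that level for a time $t^{\ell_{i+1}}$. A coordinated link can deliver a batch in a single event, so it only needs $\nu_i\ge0$. An independent link has to accumulate a batch before coalescence destroys it, so it needs one batch per occupied interval of length $t^{\ell_{i+1}}$.

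By induction, each $f_i$ is non-decreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:profile}
f_i(1)=0,\qquad f_i(\sigma)=\sigma+m_i\quad\text{for }\sigma\ge\ell_i,\qquad m_i\le-1 .
\end{equation}
Along an admissible route we therefore have
\begin{equation}\label{eq:drop}
a_i-a_{i+1}\ge\beta_i(a_i-a_{i+1})\ge1 ,
\end{equation}
so its length is at most $1/\theta_{v_0}$. Initial segments of admissible routes are admissible. If $k\geq1$, an admissible route remains admissible when $a_k$ is replaced by $0$.

\begin{definition}[Flooded sites]
The set $F$ of \emph{flooded} sites is the smallest subset of $V$ that contains $I$ and contains the endpoint of every admissible route starting in it. For an active site $v\in F$, let $a^*_v$ be the largest final level of an admissible route that starts in $F$ and ends at $v$.
\end{definition}

The maximum exists by compactness, and the route of length $0$ gives $a^*_v\ge1/\theta_v$. For a given sequence of links, admissibility is a piecewise linear condition on the levels. Thus $F$ and the numbers $a^*_v$ are found by solving finitely many linear programs.

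\begin{theorem}[Coming down from infinity]\label{thm:main}
Consider a regular system that starts with infinitely many particles exactly at the sites of $I$.
\begin{enumerate}
\item[(i)] If every flooded site is active, the system comes down from infinity. Moreover, almost surely,
\[
\limsup_{t\downarrow0}\frac{\log Z^v_t}{\log(1/t)}=a^*_v\qquad\text{for all }v\in F,
\]
and $Z^v_t=z_v$ for all $v\notin F$ and all sufficiently small $t$.
\item[(ii)] If some flooded site $p$ is passive, then almost surely $Z^p_t=\infty$ for all $t>0$. In particular, the system stays infinite.
\end{enumerate}
\end{theorem}

The proof is given in Sections \ref{sec:upper} and \ref{sec:lower}. The theorem has a consequence for the boundary behaviour of the frequency process, a question raised in \cite{BK} for the seed bank diffusion with jumps.

\begin{corollary}
Let $x\in(0,1)^V$ and $t>0$. Then $\P_x(X^v_t=1\text{ for all }v\in I)>0$ if and only if every flooded site is active.
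\end{corollary}

\begin{proof}
Take $z_v=N$ for $v\in I$ and $z_v=0$ otherwise in \eqref{eq:dual}, and let $N\to\infty$. The probability in question equals $\E[\prod_vx_v^{Z^v_t}]$, which is positive exactly when $\P(|Z_t|<\infty)>0$.
\end{proof}

\begin{remark}\label{rem:rv}
Section \ref{sec:upper} uses only lower bounds on $\gamma_v$ and upper bounds on $\Pi_{vu}$. Section \ref{sec:lower} uses only the reverse bounds. The criterion for coming down therefore remains valid when the powers are multiplied by slowly varying functions, provided that $F$ is unchanged by small perturbations of the exponents $\theta_v$ of the active sites and $\beta_{vu}$ of the coordinated links.
\end{remark}

\subsection{Explicit cases}

We call a route \emph{steady} if $\beta_i(a_i-a_{i+1})\ge\ell_{i+1}$ for all $i<k$. This says that batches arrive at least as often as they are used up.

\begin{proposition}\label{prop:explicit}
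\begin{enumerate}
\item[(a)] A single link from $v$ with exponent $\beta$ carries an admissible route if and only if $\beta\ge\theta_v$.
\item[(b)] Two consecutive links $v_0\to v_1\to v_2$ with $\beta_1<\theta_{v_1}$ carry an admissible route if and only if
\[
\beta_0\beta_1\ge\theta_{v_0}(\beta_0+\theta_{v_1}).
\]
\item[(c)] Every steady route is admissible. An admissible route that uses only independent links is steady.
\item[(d)] If $\theta_u\le\theta_v$ for every link from $v$ to $u$, then $F$ is the set of sites that can be reached from $I$ along links satisfying the condition in (a).
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b) we may take the final level to be $0$. Part (a) then follows from $\nu_0=-1+\beta/\theta_v$.

For (b), write $\theta=\theta_{v_1}$ and suppose that the route is admissible. Then $a_1\ge1/\beta_1$ by \eqref{eq:drop}, so $\ell_1=\theta a_1$ and $m_1\le\nu_0-\theta a_1$. Hence
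\[
0\le\nu_1\le-1+\beta_0a_0-(\beta_0+\theta-\beta_1)a_1\le\beta_0a_0-(\beta_0+\theta)/\beta_1 ,
\]
which is the stated inequality. Conversely, if it holds, the choice $a_1=1/\beta_1$ gives $\nu_0\ge\ell_1-1\geq q_0$, $m_1=-1$ and $\nu_1=0$.

For (c), suppose that $f_i(\sigma)=\sigma-1$. Then $\nu_i\ge f_i(\ell_{i+1})$ is equivalent to $\beta_i(a_i-a_{i+1})\ge\ell_{i+1}$, and it implies $f_{i+1}(\sigma)=\sigma-1$. Both claims follow by induction.

In (d), an admissible route has $a_i\le1/\theta_{v_0}\le1/\theta_{v_i}$ for $i<k$. So \eqref{eq:drop} gives $\beta_i\ge\theta_{v_i}$.
\end{proof}

By (a) and Theorem \ref{thm:main}, a link is strong in the sense of \cite{Sre} exactly when $\beta\ge\theta_v$. Part (d) shows that paths of strong links give the right answer when no link leads to a site with a larger exponent $\theta$. In general they do not.

\subsection{Examples}

\begin{example}[A Beta coalescent feeding a Kingman coalescent]\label{ex:three}
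Let $V=\{s,v,p\}$, $I=\{s\}$ and $1<\alpha<2$. Take
\[
\Lambda_s=\mathrm{Beta}(2-\alpha,\alpha),\qquad\Lambda_v=\delta_0,\qquad M_{sv}=\delta_0,\qquad M_{vp}=\mathrm{Beta}(1/2,1),
\]
and let all other measures vanish. The link $s\to v$ is strong. The link $v\to p$ has exponent $1/2<\theta_v=1$, so it is not strong. By Proposition \ref{prop:explicit}(b), the passive site $p$ is flooded if and only if $1/2\ge2(\alpha-1)$. Thus the system stays infinite for $\alpha\le5/4$ and comes down from infinity for $\alpha>5/4$.

The strong links are the same for all $\alpha$, and none of them leads to $p$. For $\alpha\le5/4$, this is a counterexample to \cite[Theorem 4]{Sre}.
\end{example}

\begin{example}[A storage site]\label{ex:storage}
Take active sites $s,v$ with $\theta_s=1/75$ and $\theta_v=1/2$, a passive site $p$, and $I=\{s\}$. Let there be coordinated migration links $s\to v$ and $v\to p$ with exponents $1/10$ and $1/20$. By Proposition \ref{prop:explicit}(a) and (b), we have $F=\{s,v\}$, since $1/200<1/125$. The system comes down from infinity, and $a^*_v=75-10=65$. An isolated site with $\theta_v=1/2$ would have exponent $2$.

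Now attach to $v$ an initially empty active site $w$ with $\theta_w=1/20$, by independent migration in both directions. The route $s\to v\to w\to v\to p$ with levels $(75,60,30,20,0)$ has
\[
(\ell_1,\dots,\ell_4)=(30,\tfrac32,10,1),\qquad
(\nu_0,\dots,\nu_3)=(\tfrac12,\tfrac12,9,0),\qquad
(q_0,\dots,q_3)=(0,\tfrac12,9,0).
\]
It is admissible, so the enlarged system stays infinite.

No self-avoiding route to $p$ is admissible. Indeed, the only new one is $w\to v\to p$, and it fails the test in (b) because $1/20<3/40$. No steady route reaches $p$ either. Such a route has level at most $40/3$ at $v$, whereas the last link needs level $20$. The system stays infinite because $w$ collects short bursts from $v$ and returns them as a steady supply.
\end{example}

\section{Proof of the upper bounds}\label{sec:upper}

The argument has three parts. We attach a random set of times to each route and bound its covering numbers. We then show that a site can be crowded only during one of these sets. Finally, we use compactness to pass to admissible routes. Three auxiliary lemmas are collected in the appendix.

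Throughout this section, $F$ is non-empty and all its sites are active. Put
\[
\theta=\min_{v\in F}\theta_v,\qquad A=1+1/\theta,\qquad\kappa=1+2/\theta .
\]
Let $\bar Z=\bar Z^N$ be the system on $F$ that starts with $N$ particles at each site, and in which particles sent out of $F$ are discarded.

If $v\in F$ and $\Pi_{vu}(y)=O(y^{-\beta})$ for all $\beta>0$, we regard the events of $T_{vu}$ with positive size as a coordinated link with exponent $\theta/2$. By \eqref{eq:drop}, no admissible route from $F$ can use such a link. With this convention, every particle that is sent from a site of $F$ is sent by a link.

For a link with exponent $\beta$ and for $h\ge H\ge1$,
\begin{equation}\label{eq:rate}
\text{the sum of }\min\{1,K_h/H\}\text{ over its events has mean at most }C(h/H)^\beta\text{ per unit time.}
\end{equation}
This is clear for an independent link. For a coordinated link, Jensen's inequality bounds the mean by $(h/H)\int_0^{H/h}\Pi_{vu}(y)\,dy$.

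Fix $\eps\in(0,1/(4\kappa))$. Let $t=2^{-j}$ be small, depending on $\eps$, and put $W=(t/2,2t]$. We say that a statement holds \emph{with high probability} if it fails with probability $O(t^\delta)$ for some $\delta>0$, uniformly in $N$. Constants that multiply $\eps$ in an exponent do not depend on $\eps$.

\subsection{The set of times attached to a route}

Let $\cR$ be the finite set of routes within $F$ such that, for $1\le i\le k$,
\[
a_i\in\eps\N,\qquad\theta_{v_i}a_i>1+2\eps,\qquad a_i\le a_{i-1}-1/4 .
\]
Their lengths are at most $4/\theta$. For $r\in\cR$, we write $v_r,a_r,f_r,m_r$ for the quantities with the last index, and we put $h_r=t^{-a_r-\kappa\eps}$.

We define sets $S_r\subset W$ recursively. If $r$ has length $0$, then $S_r=W$. Given $S_r$, a link $e$ from $v_r$ and an interval $J$, let $Y_{r,e}(J)$ be the sum of $K_{h_r}$ over the events of $e$ that occur in $S_r\cap J$. Suppose that $r'\in\cR$ extends $r$ by the link $e$, with final site $u$ and final level $a$. Then we put
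\begin{equation}\label{eq:S}
\ell=\theta_ua,\qquad\Delta=t^{\ell-\eps},\qquad H=t^{-a+\eps},\qquad
S_{r'}=\{s\in W:Y_{r,e}([s-\Delta,s))\ge H\}.
\end{equation}
These sets are predictable. This allows us to use Lemma \ref{lem:chernoff} even when a route repeats a link.

\begin{lemma}\label{lem:cover}
There are constants $C_0\le C_1\le\cdots$ such that, with high probability, every $r\in\cR$ of length $k$ has the following properties.
\begin{enumerate}
\item[(a)] For all $1\le\sigma\le\sigma'$ and every interval $J$ of length $t^\sigma$, the set $S_r\cap J$ can be covered by at most $t^{-(f_r(\sigma')-f_r(\sigma))-C_k\eps}$ intervals of length $t^{\sigma'}$.
\item[(b)] The set $S_r$ is empty unless $\nu_i\ge q_i-C_k\eps$ for all $i<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ we can take $C_0=1$. Suppose that the claims hold for $r$, and let $r'$ be as in \eqref{eq:S}. Write $f=f_r$ and $\nu=m_r+\beta(a_r-a)$, where $\beta$ is the exponent of $e$. Below, $C'$ depends only on $C_k$ and $\kappa$, and it may increase from line to line.

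Taking $\sigma'$ large in (a) and using \eqref{eq:profile}, we obtain
\begin{equation}\label{eq:measure}
\mathrm{Leb}(S_r\cap J)\le t^{f(\sigma)-m_r-C_k\eps}\qquad\text{whenever }J\text{ has length }t^\sigma .
\end{equation}
Let $U(J)$ be the sum of $\min\{1,K_{h_r}/H\}$ over the events of $e$ in $S_r\cap J$. By \eqref{eq:rate} and \eqref{eq:measure}, its compensator is at most $t^{f(\sigma)-\nu-C'\eps}$.

Apply the exponential bound of Lemma \ref{lem:chernoff} to all dyadic intervals that meet $W$ and have length between $t^\ell/2$ and $t$. Their number is polynomial in $1/t$. Every interval of length $t^\sigma$, with $\sigma\in[1,\ell]$, is covered by three dyadic intervals with length in $(t^\sigma/2,t^\sigma]$. Hence, with high probability,
\begin{equation}\label{eq:U}
U(J)\le t^{-(\nu-f(\sigma))^+-C'\eps}\qquad\text{for all }\sigma\in[1,\ell]\text{ and all }J\text{ of length }t^\sigma .
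\end{equation}

We first prove (a) for $r'$ when $\sigma\le\sigma'\le\ell$. Let $J^+$ be the interval $J$ extended to the left by $\Delta$. It is covered by $2t^{-\eps}$ intervals of length $t^\sigma$. We bound the covering number of $S_{r'}\cap J$ in two ways.

Every point of $S_{r'}\cap J$ lies within distance $\Delta\le t^{\sigma'-\eps}$ of $S_r\cap J^+$. By (a) for $r$, this gives the bound $t^{-(f(\sigma')-f(\sigma))-C'\eps}$.

Also, every $s\in S_{r'}$ satisfies $U([s-\Delta,s))\ge1$. So a family of points of $S_{r'}\cap J$ with mutual distances at least $\Delta$ has at most $U(J^+)$ elements. Taking a maximal such family and using \eqref{eq:U} gives the bound $t^{-(\nu-f(\sigma))^+-C'\eps}$.

The smaller of the two bounds is the required one, since
\[
\min\{f(\sigma')-f(\sigma),(\nu-f(\sigma))^+\}=\min\{f(\sigma'),\nu^+\}-\min\{f(\sigma),\nu^+\}=f_{r'}(\sigma')-f_{r'}(\sigma).
\]
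The case $\sigma'>\ell$ follows by subdividing intervals of length $t^{\sigma\vee\ell}$, because $f_{r'}$ has slope $1$ on $[\ell,\infty)$.

We turn to (b). If $S_r$ is empty, so is $S_{r'}$. It therefore suffices to consider the last inequality.

Suppose that $e$ is coordinated and $\nu<-(C'+1)\eps$. Then the compensator of $U(W)$ is at most $2t^\eps$. By Lemma \ref{lem:chernoff}, with high probability $U(W)<1$, and then $S_{r'}$ is empty.

Suppose that $e$ is independent, so that $Y_{r,e}$ has unit jumps. By \eqref{eq:measure}, the compensator of $Y_{r,e}(J)$ for $J$ of length $t^\ell$ is at most $t^{-a+f(\ell)-\nu-C'\eps}$. If $\nu<f(\ell)-(C'+4)\eps$, this is at most $t^{-a+4\eps}$. Since $a\geq1$, the argument that gave \eqref{eq:U} shows that with high probability $Y_{r,e}(J)\le t^{-a+3\eps}$ for all such $J$. An interval of length $\Delta$ then carries at most $2t^{-a+2\eps}<H$, so $S_{r'}$ is empty.
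\end{proof}

\subsection{Domination of the particle system}

\begin{lemma}\label{lem:dom}
With high probability, for all $v\in F$ and $s\in(t,2t]$ there is $r\in\cR$ such that $v_r=v$, $s\in S_r$ and $\bar Z^v_{s-}\le h_r$.
\end{lemma}

\begin{proof}
We first check that three statements hold with high probability. In them, $a$ ranges over $\eps\N\cap[0,A]$.
\begin{enumerate}
\item[(E1)] $|\bar Z_{s-}|\le t^{-A}$ for all $s\in W$.
\item[(E2)] If $v\in F$ and $\theta_va>1+2\eps$, then the events of $\Lambda_v$ in any interval $J\subset W$ of length $t^{\theta_va-\eps}$, acting alone, reduce every finite number of particles to at most $t^{-a}/2$.
\item[(E3)] The sum of $K_{t^{-a-1/2}}$ over the events in $W$ of all links from $F$ is less than $t^{-a}/4$.
\end{enumerate}
Statement (E1) follows from Lemma \ref{lem:moment} and the maximal inequality, because $e^{-Cs}|\bar Z_s|$ is a supermartingale for large $C$. Statement (E3) follows from Markov's inequality, because the sum has mean $O(t^{1/2-a})$.

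For (E2), cut time into slots of length $Ct^{\theta_va}$. Apply Lemma \ref{lem:moment} to the $\Lambda_v$-coalescent alone, and use monotonicity. If $C$ is large, each slot achieves the stated reduction with probability at least $1/2$, independently of the others. Every $J$ contains $\lfloor t^{-\eps/2}\rfloor$ consecutive slots, and the number of slots that meet $W$ is polynomial in $1/t$. A union bound gives (E2).

Now assume (E1)--(E3). Let $b(v,s)$ be the largest $b\in\eps\mathbb Z$ with $\bar Z^v_{s-}>t^{-b}$, and put $b(v,s)=-\infty$ if the site is empty. Then $\bar Z^v_{s-}\le t^{-b(v,s)-\eps}$ and $b(v,s)<A$ for $s\in W$. We prove the conclusion of the lemma for all $(v,s)$ with
\begin{equation}\label{eq:range}
t-\frac{t\,b(v,s)^+}{4A}<s\le2t ,\qquad s\in W,
\end{equation}
by downward induction on $a=b(v,s)$.

If $\theta_va\le1+2\eps$, the route of length $0$ at $v$ works, by the choice of $\kappa$. Otherwise, put $\Delta=t^{\theta_va-\eps}\le t^{1+\eps}$ and $J=[s-\Delta,s)\subset W$. The maps $n\mapsto n-(K_n-1)^+$ are non-decreasing and $1$-Lipschitz, while deaths and emigration only decrease the number of particles. So (E2) shows that $\bar Z^v_{s-}$ is at most $t^{-a}/2$ plus the number of particles sent to $v$ during $J$. That number must therefore exceed $t^{-a}/2$.

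By (E3), more than $t^{-a}/4$ of these particles are sent at times $s'\in J$ from sites $w$ with $\bar Z^w_{s'-}>t^{-a-1/2}$. For such a pair we have $b(w,s')\ge a+1/4$. Since $\Delta<t/(16A)$, the pair $(w,s')$ satisfies \eqref{eq:range}. By induction, there is $r\in\cR$ with $v_r=w$, $s'\in S_r$ and $\bar Z^w_{s'-}\le h_r$. The last inequality and $\kappa\eps<1/4$ give $a_r\ge a+1/4$.

It follows that the sum of $Y_{r,e}(J)$, over all $r\in\cR$ with $a_r\ge a+1/4$ and all links $e$ from $v_r$ to $v$, exceeds $t^{-a}/4$. The number of terms does not depend on $t$. So for small $t$ one term is at least $t^{-a+\eps}$. Extending that route $r$ by that link $e$, with level $a$, gives $r'\in\cR$ with $s\in S_{r'}$ and $\bar Z^v_{s-}\le t^{-a-\eps}\le h_{r'}$.
\end{proof}

\subsection{Passing to admissible routes}

\begin{proposition}\label{prop:upper}
If every flooded site is active, the system comes down from infinity. Almost surely, $Z^v_t=z_v$ for $v\notin F$ and all small $t$, and $\limsup_{t\downarrow0}\log Z^v_t/\log(1/t)\le a^*_v$ for $v\in F$.
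\end{proposition}

\begin{proof}
Call $r\in\cR$ \emph{almost admissible} if it satisfies the inequalities in Lemma \ref{lem:cover}(b). Lengths and levels are bounded uniformly in $\eps$, and the quantities in \eqref{eq:rec} depend continuously on the levels. Hence any sequence of almost admissible routes with $\eps\to0$ has a subsequence that converges to an admissible route from $F$.

Fix $\eta>0$. We deduce that there is $\delta_0>0$ such that, for all small $\eps$, every almost admissible $r$ satisfies
\begin{equation}\label{eq:gap}
a_r+\kappa\eps\le a^*_{v_r}+\eta,\qquad m_r+\beta a_r\le-\delta_0 ,
\end{equation}
where $\beta$ is the exponent of any link from $v_r$ to $V\setminus F$. Indeed, if the second claim failed, some limiting route could be extended by such a link, with final level $0$, to an admissible route that leaves $F$. This contradicts the definition of $F$.

Let $e$ be such a link. By \eqref{eq:rate} with $H=1$, \eqref{eq:measure} and \eqref{eq:gap}, the number of events of $e$ in $S_r$ with $K_{h_r}\ge1$ has compensator at most
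\[
Ct^{-m_r-\beta a_r-C'\eps}\le t^{\delta_0/2}
\]
with high probability, provided that $\eps$ is small. We fix such an $\eps$. Lemmas \ref{lem:chernoff}, \ref{lem:cover} and \ref{lem:dom} now show that with high probability $\bar Z^N$ sends no particle out of $F$ during $(t,2t]$, and $\bar Z^{N,v}_{s-}\le t^{-a^*_v-\eta}$ for all $v\in F$ and $s\in(t,2t]$.

The complementary events increase with $N$, so the same estimate holds for all $N$ simultaneously. By the Borel--Cantelli lemma, almost surely both statements hold for all $N$ and all sufficiently small $t=2^{-j}$.

The sites outside $F$ initially hold finitely many particles, and almost surely no event acts on these particles during some initial interval of time. Up to a positive time that does not depend on $N$, monotonicity therefore gives $Z^N\le\bar Z^N$ on $F$, while $Z^N$ is constant outside $F$. Since $\eta$ is arbitrary, this proves the two statements about small times.

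In particular, $|Z_s|<\infty$ for all small $s>0$. For such $s$ we have $Z_s=Z^N_s$ for all large $N$. These chains agree from time $s$ on and do not explode, so $|Z_t|<\infty$ for all $t>0$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We show that an admissible route is realised at each small scale with a probability bounded away from $0$. To include the critical parameters, we may lose only constant factors here. Again $t=2^{-j}$. We repeatedly use the Paley--Zygmund inequality in the following form. If $Q$ has mean $\mu>0$ and is Poisson or a sum of independent Bernoulli variables, then
\begin{equation}\label{eq:PZ}
\P(Q\ge\mu/2)\ge\frac{\mu}{4(1+\mu)}\ge\frac{\min\{1,\mu\}}8 .
\end{equation}

\subsection{Persistence of a batch}

\begin{lemma}\label{lem:persist}
Let $v$ be active, and let $a\ge1$, $\ell=\max\{1,\theta_va\}$ and $T>0$. For every sufficiently small $\eta>0$, put $h=\lceil\eta t^{-a}\rceil$. Then the following holds with probability tending to $1$ as $t\to0$, for all finite initial states and all intervals $(s_1,s_2]\subset(0,Tt]$ of length at most $2t^\ell$.

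If $Z^v_{s_1}\ge2h$, then $Z^v\ge h$ on $[s_1,s_2]$. If $s\le s_2$ and at least $2h$ particles are sent to $v$ during $(s_1,s]$, then $Z^v\ge h$ on $[s,s_2]$.
\end{lemma}

\begin{proof}
For each event of $\Lambda_v$, $D_v$ or $M_{vu}$, consider the number of particles that it would remove from $2h$ particles at $v$. Let $L(J)$ be the sum of these numbers over the events in $J$.

By monotonicity, an event decreases $\min\{Z^v,2h\}$ by at most its contribution to $L$. Arrivals increase $\min\{Z^v,2h\}$ by their full number until it reaches $2h$. So it suffices to prove that $L((s_1,s_2])\le h$ for all the intervals in question.

Put $x=ht^{1/3}$, which tends to infinity. By Markov's inequality, applied to $K_{2h}(K_{2h}-1)$ for coalescence and to $K_{2h}$ for the other events, events with $K_{2h}\ge x$ occur at rate at most
\[
C(h^2/x^2+h/x)=O(t^{-2/3}).
\]
With probability $1-O(t^{1/3})$ there are none in $(0,Tt]$.

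The remaining events contribute at most $1$ each to $L/x$. The mean of $L$ per unit time is at most $\gamma_v(2h)+Ch\le C'h^{1+\theta_v}$, and $t^\ell h^{\theta_v}\le(2\eta)^{\theta_v}$ for small $t$. If $\eta$ is small, the compensator of $L/x$ on an interval of length $4t^\ell$ is therefore at most $t^{-1/3}/4$. By Lemma \ref{lem:chernoff}, the remaining events contribute more than $h=xt^{-1/3}$ to $L$ on such an interval with probability at most $\exp(-t^{-1/3}/2)$. A union bound over the intervals $(2it^\ell,(2i+4)t^\ell]$ finishes the proof.
\end{proof}

\subsection{Realising an admissible route}

\begin{proposition}\label{prop:lower}
Fix an admissible route of length $k$. Assume either that $a_k=0$, or that $a_k\ge1$ and $v_k$ is active. There are $\eta,p>0$ such that, for all small $t=2^{-j}$ and every finite initial state with at least $t^{-a_0}$ particles at $v_0$, the following holds with probability at least $p$.
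\begin{enumerate}
\item[(a)] If $a_k=0$, a particle is sent to $v_k$ during $(t,(k+2)t]$.
\item[(b)] If $a_k\ge1$, then $Z^{v_k}_s\ge\eta t^{-a_k}$ for some $s\in(t,(k+2)t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:drop}, $a_i\ge1$ for $i<k$. Whenever $a_i\ge1$, put $h_i=\lceil\eta_it^{-a_i}\rceil$ and $H_i=2h_i$. The constants $\eta_0,\eta_1,\dots\in(0,1/4)$ will be chosen successively, each small enough for Lemma \ref{lem:persist} with $T=k+2$. If $a_k=0$, put $H_k=1$.

Assign each event of each link independently and uniformly to one of the classes $0,\dots,k-1$. Step $i$ of the construction uses only the events of $e_i$ in class $i$. Thus different steps use independent Poisson processes.

\medskip\noindent\emph{Thick sets.}
Let $1=\sigma_0<\dots<\sigma_d$ be the distinct values among $\ell_0,\dots,\ell_k$. Put $\delta_\sigma=2^{-\lceil j\sigma\rceil}\in(t^\sigma/2,t^\sigma]$. Given a base interval $(b,b+t]$, its \emph{$\sigma$-blocks} are the intervals in its partition into half-open intervals of length $\delta_\sigma$.

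For $\rho\in(0,1]$, call a set $S$ \emph{$(f_i,\rho)$-thick} if it is a non-empty union of $\sigma_d$-blocks and, for each $g<d$, every $\sigma_g$-block that meets $S$ contains at least
\[
\rho\,t^{-(f_i(\sigma_{g+1})-f_i(\sigma_g))}
\]
$\sigma_{g+1}$-blocks that meet $S$. Multiplying these bounds and using \eqref{eq:profile}, we see that every $\sigma_g$-block $B$ that meets $S$ satisfies
\begin{equation}\label{eq:thick}
\mathrm{Leb}(S\cap B)\ge\tfrac12\rho^d\,t^{f_i(\sigma_g)-m_i}.
\end{equation}

The set $S_0=(t,2t]$ is $(f_0,1/2)$-thick. Suppose that we have constructed an $(f_i,\rho)$-thick set $S_i$ from the classes below $i$, with base interval contained in $(t,(i+2)t]$. We condition on $S_i$ and construct $S_{i+1}$ with probability bounded away from $0$. Write $f=f_i$, $\nu=\nu_i$ and $\ell=\ell_{i+1}$. Below, $c>0$ denotes constants that do not depend on $t$ or on $S_i$.

\medskip\noindent\emph{Blocks that receive a batch.}
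Call an $\ell$-block $B$ that meets $S_i$ \emph{good} if the sum of $K_{h_i}$ over the events of $e_i$ in class $i$ that occur in $S_i\cap B$ is at least $H_{i+1}$. Different blocks are good independently. We claim that
\begin{equation}\label{eq:hit}
\P(B\text{ is good})\ge c\,t^{(f(\ell)-\nu)^+}.
\end{equation}

Suppose that $e_i$ is coordinated. The ratio $2H_{i+1}/h_i$ is of order $t^{a_i-a_{i+1}}$, which tends to $0$. By \eqref{eq:PZ}, an event of at least this size has $K_{h_i}\ge H_{i+1}$ with probability at least $1/8$. So events with $K_{h_i}\ge H_{i+1}$ occur in class $i$ at rate at least $c\,t^{-\beta_i(a_i-a_{i+1})}$. By \eqref{eq:thick}, their number in $S_i\cap B$ is Poisson with mean at least $c\,t^{f(\ell)-\nu}$. This gives \eqref{eq:hit}.

Suppose that $e_i$ is independent, so that $\nu\ge f(\ell)$. By \eqref{eq:thick}, the sum in question is Poisson with mean at least
\[
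c\,h_i\,t^{f(\ell)-m_i}\ge c\,\eta_i\,t^{-a_{i+1}+f(\ell)-\nu}\ge c\,\eta_i\,t^{-a_{i+1}},
\]
where $c$ does not depend on $\eta_{i+1}$. If $a_{i+1}=0$, then \eqref{eq:hit} is immediate. Otherwise we choose $\eta_{i+1}$ so small that $H_{i+1}$ is at most half of this mean, and we apply \eqref{eq:PZ}.

\medskip\noindent\emph{Coarser blocks.}
We proceed from the scale $\ell$ to the scale $1$. For $\sigma_g<\ell$, call a $\sigma_g$-block that meets $S_i$ \emph{good} if it contains at least
\[
\rho'\,t^{-(f_{i+1}(\sigma_{g+1})-f_{i+1}(\sigma_g))}
\]
good $\sigma_{g+1}$-blocks. Here $\rho'\in(0,1/2]$ is specified below. We claim that such a block is good with probability at least $p_g\,t^{(f(\sigma_g)-\nu)^+}$, for a constant $p_g\in(0,1]$. For $\sigma_g=\ell$ this is \eqref{eq:hit}.

Assume the claim for $g+1$. The number $Q$ of good $\sigma_{g+1}$-blocks in a given $\sigma_g$-block is a sum of independent Bernoulli variables. By thickness, its mean satisfies
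\[
\mu\ge\rho\,p_{g+1}\,t^{f(\sigma_g)-\min\{f(\sigma_{g+1}),\nu\}}.
\]
By \eqref{eq:PZ}, we have $Q\ge\mu/2$ with probability at least $p_g\,t^{(f(\sigma_g)-\nu)^+}$, where $p_g=\rho\,p_{g+1}/8$.

It remains to see that $Q\ge\mu/2$ makes the block good. Recall that $f_{i+1}=\min\{f,\nu\}$ on $[1,\ell]$. If $f(\sigma_g)\le\nu$, it suffices that $\rho'\le\rho\,p_{g+1}/2$, and we choose $\rho'$ so that this holds for all $g$. If $f(\sigma_g)>\nu$, only one good sub-block is required, and $Q\ge\mu/2$ implies $Q\ge1$. This proves the claim.

Since $f(1)=0\le\nu$, the base interval is good with probability at least $p_0$. On this event, let $S'$ be the union of the good $\ell$-blocks all of whose ancestors are good. Since $f_{i+1}$ has slope $1$ on $[\ell,\infty)$, the set $S'$ is $(f_{i+1},\rho')$-thick. We put $S_{i+1}=S'+\delta_\ell$ and shift the base interval by the same amount. The new base interval is contained in $(t,(i+3)t]$.

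\medskip\noindent\emph{Conclusion.}
All $k$ steps succeed with probability bounded away from $0$. This remains true if we also require the conclusion of Lemma \ref{lem:persist} for each $(v_i,a_i,\eta_i)$ with $a_i\ge1$, because that has probability tending to $1$.

On this event, $Z^{v_0}_{s-}\ge h_0$ for $s\in S_0$, since $\ell_0=1$ and $v_0$ starts with at least $2h_0$ particles. Suppose that $Z^{v_i}_{s-}\ge h_i$ for $s\in S_i$. Then at least $H_{i+1}$ particles are sent to $v_{i+1}$ during each good $\ell_{i+1}$-block $B$. If $a_{i+1}\ge1$, Lemma \ref{lem:persist} gives $Z^{v_{i+1}}\ge h_{i+1}$ on the closure of $B+\delta_{\ell_{i+1}}$. Hence $Z^{v_{i+1}}_{s-}\ge h_{i+1}$ for $s\in S_{i+1}$. Both (a) and (b) follow by induction.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $I$ is empty, there is nothing to prove. Call a site $v$ \emph{unbounded} if almost surely $\sup_N\sup_{s\le\eps}Z^{N,v}_s=\infty$ for every $\eps>0$. The sites of $I$ are unbounded.

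Consider a route as in Proposition \ref{prop:lower} that starts at an unbounded site $v_0$. For given $t$ and large $N$, the process $Z^{N,v_0}$ reaches a value of at least $t^{-a_0}$ by time $t$ with probability at least $1/2$. By the strong Markov property, with probability at least $p/2$ the conclusion of Proposition \ref{prop:lower} holds for some $Z^N$, with the time interval replaced by $(t,(k+3)t]$.

Hence, with probability at least $p/2$, this happens for infinitely many $t=2^{-j}$. For every $\eps>0$, the latter event is determined by the Poisson events in $(0,\eps)$. By Kolmogorov's zero-one law, it has probability $1$.

Suppose first that $a_k=0$. By monotonicity, the number of particles that $Z^N$ sends to $v_k$ during $(0,\eps)$ tends to infinity with $N$, for every $\eps>0$. For each $n$, there is almost surely an initial interval of time in which no event would remove any of $n$ particles at $v_k$. Within any such interval, $Z^{N,v_k}$ reaches a value of at least $n$ when $N$ is large. So $v_k$ is unbounded. The final level of an admissible route of positive length can always be replaced by $0$, and we conclude that every site of $F$ is unbounded.

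Next, let $v\in F$ be active, and take an admissible route from $F$ to $v$ with final level $a^*_v\ge1$. We obtain, almost surely, $Z^v_s\ge\eta s^{-a^*_v}$ along a sequence $s\downarrow0$. Together with Proposition \ref{prop:upper}, this proves (i).

Finally, let $p\in F$ be passive, and fix $0<\eps<t$ and $b,n\in\N$. With probability tending to $1$ as $N\to\infty$, the process $Z^{N,p}$ reaches a value of at least $n$ by time $\eps$. From then on it dominates a copy of the non-increasing chain $G^n$ of Lemma \ref{lem:passive}. Therefore
\[
\P\Big(\inf_{s\in[\eps,t]}Z^p_s\le b\Big)\le\P(G^n_t\le b),
\]
and the right-hand side tends to $0$ as $n\to\infty$. This proves (ii).
\end{proof}

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:chernoff}
Let $U$ be the sum of a predictable $[0,1]$-valued function over the events of a Poisson point process in a bounded interval of time. Let $\hat U$ be its compensator, that is, the integral of the same function with respect to the intensity. For $x,\lambda>0$,
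\[
\P(U\ge x,\ \hat U\le\lambda)\le\min\{\lambda/x,\ e^{2\lambda-x}\}.
\]
\end{lemma}

\begin{proof}
Regard $U$ and $\hat U$ as processes in time, and stop them when the continuous process $\hat U$ first exceeds $\lambda$. The stopped sum has mean at most $\lambda$, which gives the first bound. Since $e^u-1\le2u$ on $[0,1]$, the process $\exp(U-2\hat U)$ is a supermartingale, which gives the second.
\end{proof}

\begin{lemma}\label{lem:moment}
Consider a system on a finite set of active sites, with $\theta_v\ge\theta>0$ for all of them, in which particles sent elsewhere are discarded. Then $\E|Z_s|\le Cs^{-1/\theta}$ for $0<s\le1$, uniformly over finite initial states.
\end{lemma}

\begin{proof}
The generator applied to $|z|^2$ is at most $C|z|^2$, so $\E|Z_s|^2$ is locally bounded. The generator applied to $|z|$ is at most
\[
C|z|-\sum_v\gamma_v(z_v)\le C'-c|z|^{1+\theta}.
\]
By Dynkin's formula and Jensen's inequality, the absolutely continuous function $m(s)=\E|Z_s|$ satisfies $m'\le C'-c\,m^{1+\theta}$. This implies the claim.
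\end{proof}

The last lemma is a case of Foucart's results on distinguished coalescents \cite{Fou}. We include a short proof.

\begin{lemma}\label{lem:passive}
Let $v$ be passive. Let $G^n$ be the number of particles at $v$ when it starts with $n$ particles and receives none. For every $t>0$, we have $G^n_t\to\infty$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Events of size $y\in(1/2,1)$ occur at a finite rate. Such an event leaves at least a $\mathrm{Binomial}(n,1-y)$ number out of $n$ particles. Conditioning on the times and sizes of these events, we see that it suffices to treat the chain driven by the events of size at most $1/2$.

Put $g(n)=\gamma_v(n)+n$ and $\varphi(n)=\sum_{i=1}^n1/g(i)$. The definition of $\gamma_v$ gives $\gamma_v(n+1)-\gamma_v(n)\ge\Lambda_v([0,1])$ for $n\geq1$. Hence $g$ is increasing, and either $\Lambda_v=0$ or $g(n)\le C\gamma_v(n)$ for $n\ge2$. In both cases $\varphi(n)\to\infty$. The identity
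\[
ny-1+(1-y)^n=n(n-1)\int_0^y(y-x)(1-x)^{n-2}\,dx
\]
shows that $\gamma_v(n)/(n(n-1))$ is non-increasing. Thus $g(n)\le Cg(i)$ whenever $n/4\le i\le n$.

An event that removes $L\le3n/4$ out of $n$ particles therefore decreases $\varphi$ by at most $CL/g(n)$. Particles are removed at mean rate at most $Cg(n)$. So these events decrease $\varphi$ at a bounded mean rate.

Any other event decreases $\varphi$ by at most $n$ and has $K_n>3n/4$. For large $n$ and $y\le1/2$, the probability of $K_n>3n/4$ under $P_y$ is at most
\[
\binom n2y^2\,\P\big(\mathrm{Binomial}(n-2,1/2)>3n/4-2\big)\le Cn^2y^2e^{-cn}.
\]
So these events also decrease $\varphi$ at a bounded mean rate. It follows that $\E[\varphi(n)-\varphi(G^n_t)]\le Ct$ uniformly in $n$. The random variable inside the expectation is non-negative and $\varphi(n)\to\infty$, so Markov's inequality finishes the proof.
\end{proof}

\end{document}
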